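\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Choquard--Pekar equation in exterior domains]{Infinitely many sign changing solutions to the Choquard--Pekar equation in an arbitrary exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The problem
\[
-\Delta u+u=\Bigl(\frac{1}{|x|^{\alpha}}\ast u^{2}\Bigr)u,\qquad u\in H_0^1(\Omega),
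\]
with $N\geq3$ and $0<\alpha<\min\{4,N\}$, is shown to have sign changing solutions of arbitrarily large energy in every exterior domain $\Omega\subset\R^N$. Nothing is assumed about the symmetries, shape or size of the obstacle. The conclusion persists when a nonnegative short range potential is added and, in $\R^N$, when a nonpositive one is added. Compactly supported potentials are allowed.\smallskip\newline
\textsc{Key words: }Choquard equation; exterior domain; sign changing solutions; loss of compactness; \L ojasiewicz inequality.\newline
\textsc{MSC2020: }Primary 35J91. Secondary 35B40, 35J20, 35Q55, 58E05.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the problem
\begin{equation}\label{prob}
\left\{\begin{array}{l}
-\Delta u+(V_\infty+V(x))u=\Bigl(\dfrac{1}{|x|^{\alpha}}\ast u^{2}\Bigr)u,\\[4pt]
u\in H_0^1(\Omega).
\end{array}\right.
\end{equation}
Here $N\ge3$, $0<\alpha<\min\{4,N\}$, and $\Omega$ is an exterior domain, that is, a smooth connected open set such that the \emph{obstacle} $\R^N\smallsetminus\Omega$ is bounded or empty. The standing hypothesis on the potential is

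\medskip\noindent$(V_0)$\quad $V$ is continuous on $\R^N$ and vanishes at infinity, $V_\infty>0$, and $\inf(V_\infty+V)>0$.\medskip

For $N=3$ and $\alpha=1$ the equation is Pekar's model of the polaron and Choquard's model of a one-component plasma. It also goes by the name of Schr\"odinger--Newton equation; see the survey \cite{guide}. When $\Omega=\R^3$ and $V=0$, Lieb \cite{lieb} found the ground state and proved its uniqueness, and Lions \cite{lions} obtained infinitely many radial solutions. Ground states for other values of $N$ and $\alpha$ were studied in \cite{ms}, and their uniqueness was recently established in \cite{flz}. Ghimenti, Moroz and Van Schaftingen \cite{gv,gmv} discovered that the long range attraction produces least energy nodal solutions.

Much less is known when an obstacle or a potential breaks the invariance under translations. If $V\geq0$, the least energy level is then not attained \cite[Proposition 2.1]{cs}. For the local equation $-\Delta u+u=|u|^{p-2}u$, a positive solution in an exterior domain was found at a higher level by Benci and Cerami \cite{bc} for small obstacles, and by Bahri and Lions \cite{bl} in general. Positive solutions to Choquard equations were obtained along these lines in \cite{cl} for small obstacles, and in \cite{mps} for potentials in $\R^N$.

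Multiplicity has been tied either to symmetries or to the tail of the potential. There are infinitely many solutions if the data are invariant under a group with infinite orbits \cite{ccs}. Clapp and Salazar \cite{cs}, whose paper is our starting point, allowed finite orbits in exterior domains. They obtained finitely many sign changing solutions, counted by the genus of an orbit space, all lying below the first level at which the Palais--Smale condition may fail. Without symmetries, infinitely many solutions in $\R^N$ were obtained in \cite{lmz} under conditions on the asymptotic behavior of the potential. For the local equation such results go back to \cite{cds}; see also \cite{cps,mp}. In these works it is the slowly varying tail of the potential that controls the escape of mass to infinity. We know of no result which gives infinitely many solutions to (\ref{prob}) when $V=0$ and the obstacle has no symmetry.

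Our aim is to prove such a result for every obstacle. We allow potentials with the following property.

\medskip\noindent$(V_1)$\quad $|x|^{\alpha+1}V(x)\to0$ as $|x|\to\infty$, and there is $C>0$ such that
\[
|V(x)|\le C\bigl(|V(x')|+e^{-2\sqrt{V_\infty}|x|}\bigr)\qquad\text{whenever }|x-x'|\le1.
\]

\begin{theorem}\label{thm1}
Let $\Omega$ be any exterior domain, and let $V\ge0$ satisfy $(V_0)$ and $(V_1)$. Then \emph{(\ref{prob})} has a sequence of sign changing solutions whose energies tend to infinity.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Omega=\R^N$, and let $V\le0$ satisfy $(V_0)$ and $(V_1)$. Then \emph{(\ref{prob})} has a sequence of sign changing solutions whose energies tend to infinity.
\end{theorem}

\begin{example}
Take $V=0$, $N=3$ and $\alpha=1$. By Theorem \ref{thm1}, the Choquard--Pekar equation with Dirichlet condition has infinitely many sign changing solutions in every exterior domain of $\R^3$.
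\end{example}

\begin{example}
Condition $(V_1)$ holds whenever $|V(x)|\le Ce^{-2\sqrt{V_\infty}|x|}$. So the theorems apply to every compactly supported barrier and, in $\R^N$, to every compactly supported well with $\inf V>-V_\infty$. Condition $(V_1)$ also holds if $|V|$ lies between two positive multiples of $e^{-\lambda|x|}$ with $\lambda>0$, or of $(1+|x|)^{-s}$ with $s>\alpha+1$.
\end{example}

Two limitations should be pointed out. The paper \cite{cs} treats the nonlinearity $(|x|^{-\alpha}\ast|u|^p)|u|^{p-2}u$ for $p\geq2$, whereas we take $p=2$, because we need the energy to be analytic. Also, we do not treat potentials which change sign.

At high energy, a Palais--Smale sequence may split into pieces, and each piece may drift away in the shape of a sign changing solution to the limit problem. Those solutions have not been classified and may be degenerate. Our argument needs no classification. First, we confine the functions by a harmonic trap with a movable center $y$, which is switched on only when they are widely spread. The long range attraction shows that it is switched off at critical points. Second, we let $y$ vary in a ball of radius $R$ and define minimax values $b(R)$ which are \emph{monotone} in $R$. If they never give a solution, they converge to the level of a solution to the limit problem. Third, we show that they must then approach this level \emph{from the wrong side}. The effect of the obstacle is exponentially small, so this last step requires a sharp lower bound for the tails of sign changing solutions in \emph{every} direction (Lemma \ref{lower}). We derive it from analyticity with respect to rotations, and combine it with the \L ojasiewicz inequality.

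Several tools are borrowed. The use of the long range attraction to prevent splitting goes back to \cite{gv}. Our penalization has the form used in \cite{bj}, and linking with the position of a bump is the idea of \cite{bc,bl}. Invariant cones are used as in \cite{ls}. The finite dimensional reduction to the \L ojasiewicz inequality is due to Simon \cite{simon}, and Lemma \ref{sphere} follows the method of \cite{kato,fhhh}.

Section 2 introduces the trap and rules out splitting. Section 3 contains the estimates for the tails. In Section 4 we compute the sign of the energy shift of a distant solution, and Section 5 is devoted to the minimax argument and the proof of the theorems.

\section{The variational setting}

After a rescaling we may take $V_\infty=1$. (By iteration, the second condition in $(V_1)$ does not depend on the radius $1$ chosen there.) Hypotheses $(V_0)$ and $(V_1)$ are in force throughout. Functions in $H_0^1(\Omega)$ are extended by zero, and integrals are over $\R^N$ unless otherwise indicated. We write $|\cdot|_s$ for the norm of $L^s(\R^N)$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the usual scalar product and norm of $H^1(\R^N)$, and $u^\pm:=\max\{\pm u,0\}$. Set
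\[
\langle u,v\rangle_V:=\langle u,v\rangle+\int Vuv,\qquad \kappa:=\min\{1,\inf(1+V)\},
\]
so that $\|u\|_V^2\ge\kappa\|u\|^2$. Let $K(x):=|x|^{-\alpha}$, $W_u:=K\ast u^2$ and $\D(u):=\int W_uu^2$. Since $\alpha<4$, we have $q:=\frac{4N}{2N-\alpha}\in(2,\frac{2N}{N-2})$ and $\frac{2N}{\alpha}>\frac N2$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{ll} gives
\begin{equation}\label{hls}
|K\ast g|_{2N/\alpha}\le C|g|_{q/2},\qquad \D(u)\le C|u|_q^4.
\end{equation}
The energies of (\ref{prob}) and of the \emph{limit problem}, in which $\Omega=\R^N$ and $V=0$, are
\[
J_V(u):=\tfrac12\|u\|_V^2-\tfrac14\D(u),\qquad J_\infty(u):=\tfrac12\|u\|^2-\tfrac14\D(u).
\]
We fix $R_0$ such that the obstacle lies in the ball $B_{R_0}(0)$.

The space $\cH:=\{u\in H_0^1(\Omega):|x|u\in L^2\}$, with its natural norm, is compactly embedded in $L^2$ and in $L^q$. For $u\in\cH$ and $y\in\R^N$ let
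\[
\sigma_y(u):=\int|x-y|^2u^2,\qquad m_y(u):=\int(x-y)u^2\in\R^N.
\]
For $\mu\ge0$ we consider the trapped problem
\begin{equation}\label{trap}
-\Delta u+\bigl(1+V(x)+\mu|x-y|^2\bigr)u=W_uu,\qquad u\in\cH.
\end{equation}
The constants in the next three statements do not depend on $\mu$ or $y$.

\begin{lemma}\label{decay}
Given $M>0$, there are $n\in\mathbb N$ and $C,\delta,\gamma>0$ with the following property. If $u\ne0$ solves \emph{(\ref{trap})} and $\|u\|\le M$, then $W_u\le C$ and there are points $x_1,\dots,x_n$, not necessarily distinct, such that
\[
\int_{B_2(x_i)}u^2\ge\delta\quad\text{for all }i,\qquad |u(x)|\le C\sum_{i=1}^ne^{-\gamma|x-x_i|}.
\]
\end{lemma}

\begin{proof}
Testing with $\phi u(u^2+\eps)^{-1/2}$, where $0\le\phi\in\mathcal C_c^\infty(\R^N)$, and letting $\eps\to0$, we get Kato's inequality $-\Delta|u|+\kappa|u|\le W_u|u|$ in $\R^N$. By (\ref{hls}) and \cite[Theorem 8.17]{gt},
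\begin{equation}\label{moser}
\sup_{B_1(x)}u^2\le C\int_{B_2(x)}u^2\qquad\text{for all }x.
\end{equation}
For every $\rho>0$ we have
\begin{equation}\label{Wbound}
W_u(x)\le C\rho^{N-\alpha}\sup_{B_\rho(x)}u^2+\rho^{-\alpha}M^2.
\end{equation}
Thus $u$ and $W_u$ are uniformly bounded. Let $\Sigma:=\{x:\int_{B_2(x)}u^2\ge\delta\}$. Choosing first $\rho$ large and then $\delta$ small, we get $W_u\le\kappa/2$ at all points whose distance to $\Sigma$ is at least $\rho$. In particular $\Sigma\neq\emptyset$, for otherwise $\|u\|_V^2\le\frac\kappa2|u|_2^2$.

A maximal $4$-separated subset $\{x_i\}$ of $\Sigma$ has at most $M^2/\delta$ points. Outside the balls $B_{\rho+4}(x_i)$ we have $-\Delta|u|+\gamma^2|u|\le0$ with $\gamma^2:=\kappa/2$, while $\sum_ie^{-\gamma|x-x_i|}$ satisfies the opposite inequality. The maximum principle completes the proof.
\end{proof}

\begin{lemma}\label{force}
Let $u$ solve \emph{(\ref{trap})} and let $|e|=1$. Let $\phi$ be a smooth bounded function with bounded derivatives whose support lies in $\Omega$. Then
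\begin{multline*}
\frac\alpha4\iint(\phi(x)-\phi(x'))\frac{e\cdot(x-x')}{|x-x'|^{\alpha+2}}u^2(x)u^2(x')\,dx\,dx'+\mu\int\phi\,e\cdot(x-y)u^2\\
=\int V\phi u\,\partial_eu+\mathcal R,
\end{multline*}
where
\[
\mathcal R:=\int\partial_eu\,\nabla u\cdot\nabla\phi-\frac12\int\partial_e\phi\,\bigl(|\nabla u|^2+(1+\mu|x-y|^2-W_u)u^2\bigr).
\]
In particular, $\mu\,m_y(u)=0$ if $\Omega=\R^N$ and $V=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, $\Delta u\in L^2(\Omega)$, so $u$ is of class $H^2$ away from the obstacle. We multiply (\ref{trap}) by $\phi\,\partial_eu$ and integrate by parts. For the nonlocal term we use
\[
\int W_u\phi u\,\partial_eu=-\frac12\int\partial_e\phi\,W_uu^2-\frac14\iint(\phi(x)-\phi(x'))\,\partial_eK(x-x')u^2(x)u^2(x').
\]
This is clear for the kernels $(|x|^2+\eps)^{-\alpha/2}$, and follows for $K$ by dominated convergence, because $\phi$ is Lipschitz. The last assertion is the case $\phi\equiv1$.
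\end{proof}

\begin{proposition}\label{nosplit}
Given $M>0$, there is $D(M)>0$ such that every solution to \emph{(\ref{trap})} with $\|u\|\le M$ and $m_y(u)=0$ satisfies $\sigma_y(u)\le D(M)$.
\end{proposition}

\begin{proof}
Let $u\neq0$ and let $x_1,\dots,x_n$ be as in Lemma \ref{decay}. We claim that $d:=\max|x_i-x_j|$ is bounded in terms of $M$. Suppose that $d=|x_2-x_1|$ is large, and put $e:=(x_2-x_1)/d$. There is $t\in(x_1\cdot e,x_2\cdot e)$ whose distance to each of the numbers $0,x_1\cdot e,\dots,x_n\cdot e$ is at least $d/2n$. Exchanging $x_1$ and $x_2$ if necessary, we may suppose that $t>0$. Apply Lemma \ref{force} with $\phi(x):=\phi_0(x\cdot e-t)$, where $\phi_0$ is a fixed smooth nondecreasing function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

The integrand of the double integral is nonnegative, and the set $B_2(x_2)\times B_2(x_1)$ contributes at least $cd^{-\alpha-1}$. Since $m_y(u)=0$,
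\[
\int\phi\,e\cdot(x-y)u^2=\int(\phi(x)-\phi(y))\,e\cdot(x-y)u^2\ge0.
\]
On the other hand, $|x|\ge d/2n-1$ on the support of $\phi$, so $\int V\phi u\,\partial_eu=o(d^{-\alpha-1})$ by $(V_1)$. Finally, testing (\ref{trap}) with $\zeta^2u$, where $\zeta$ is a cut-off function for the slab $|x\cdot e-t|\le1$, we obtain
\[
|\mathcal R|\le C\int_{|x\cdot e-t|\le2}u^2\le Ce^{-\gamma d/2n}.
\]
These estimates are incompatible for large $d$, which proves the claim. As $m_y(u)=0$, Lemma \ref{decay} now gives $\sigma_y(u)\le\sigma_{x_1}(u)\le D(M)$.
\end{proof}

We take $D(M)$ so large that the proposition also holds for $\Omega=\R^N$ and $V=0$.

For $u\in\cH\smallsetminus\{0\}$ put $\hat u:=\D(u)^{-1/4}u$, and let $S:=\inf\|\hat u\|_V^2>0$. Given $L>0$, we define
\[
\mu(y,u):=\frac2L\Bigl(\frac{\sigma_y(\hat u)}{L}-1\Bigr)^{+},\qquad \Lambda(y,u):=\|\hat u\|_V^2+\mu(y,u)\sigma_y(\hat u),
\]
and the penalized functional
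\begin{equation}\label{I}
I(y,u):=\|\hat u\|_V^2+\frac{L^2}{4}\mu(y,u)^2.
\end{equation}
It is even and homogeneous of degree zero in $u$. Its derivatives are locally Lipschitz, and are given by
\begin{align}
\partial_uI(y,u)\phi&=\frac{2}{\D(u)^{1/2}}\Bigl(\langle u,\phi\rangle_V+\mu\int|x-y|^2u\phi-\Lambda\int W_{\hat u}u\phi\Bigr),\label{du}\\
\partial_yI(y,u)&=-2\mu\,m_y(\hat u).\label{dy}
\end{align}
If $\partial_uI(y,u)=0$, then $\sqrt\Lambda\,\hat u$ solves (\ref{trap}) with $\mu=\mu(y,u)$. If $I(y,u)\le c$, then
\begin{equation}\label{bounds}
\|\hat u\|_V^2\le c,\quad\sigma_y(\hat u)\le L(1+\sqrt c),\quad\mu\le\frac{2\sqrt c}L,\quad S\le\Lambda\le3c+2\sqrt c.
\end{equation}
Notice that the bounds for $\|\hat u\|_V$ and $\Lambda$ do not involve $L$.

For $R\ge1$ let $\cX_R:=\overline{B_R(0)}\times(\cH\smallsetminus\{0\})$. We call $(y,u)\in\cX_R$ an \emph{$R$-stationary point} if $\D(u)=1$, $\partial_uI(y,u)=0$, and either $|y|=R$ or $\partial_yI(y,u)=0$. When $R$ is fixed, we equip $\cH$ with the scalar product
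\[
(u,\phi)_\cH:=\langle u,\phi\rangle_V+\int(|x|+R)^2u\phi,
\]
and define $\cT(y,u)\in\cH$ by
\[
(\cT(y,u),\phi)_\cH=\int\bigl((|x|+R)^2-\mu|x-y|^2+\Lambda W_{\hat u}\bigr)u\phi\qquad\text{for all }\phi\in\cH.
\]
The gradient of $I(y,\cdot)$ is then $2\D(u)^{-1/2}(u-\cT(y,u))$. Testing with $\cT(y,u)^-$ shows that
\begin{equation}\label{cone}
\cT(y,u)\ge0\qquad\text{if }(y,u)\in\cX_R,\ u\ge0\text{ and }\mu(y,u)\le1.
\end{equation}
We set
\[
\Xi(y,u):=(R^2-|y|^2)\,|\partial_yI(y,u)|^2+2\|\hat u-\cT(y,\hat u)\|_\cH^2.
\]

\begin{lemma}\label{ps}
Let $(y_n,u_n)\in\cX_R$ satisfy $\D(u_n)=1$, $I(y_n,u_n)\to b$ and $\Xi(y_n,u_n)\to0$. Then a subsequence converges in $\R^N\times H^1(\R^N)$ to an $R$-stationary point $(y,u)$ with $I(y,u)=b$.
\end{lemma}

\begin{proof}
Write $\mu_n$ and $\Lambda_n$ for the values of $\mu$ and $\Lambda$ at $(y_n,u_n)$. By (\ref{bounds}) we may assume that $y_n\to y$, $\mu_n\to\bar\mu$, $\Lambda_n\to\bar\Lambda$, and that $u_n\to u$ weakly in $\cH$ and strongly in $L^2\cap L^q$. Then $\D(u)=1$, $m_{y_n}(u_n)\to m_y(u)$, and
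\[
\langle u,\phi\rangle_V+\bar\mu\int|x-y|^2u\phi=\bar\Lambda\int W_uu\phi\qquad\text{for all }\phi\in\cH.
\]
Taking $\phi=u$ we find
\[
\|u\|_V^2+\bar\mu\sigma_y(u)=\bar\Lambda=\lim\bigl(\|u_n\|_V^2+\mu_n\sigma_{y_n}(u_n)\bigr).
\]
By weak lower semicontinuity, $u_n\to u$ in $H^1$, and $\sigma_{y_n}(u_n)\to\sigma_y(u)$ if $\bar\mu>0$. If $\bar\mu=0$, then $\sigma_y(u)\le\liminf\sigma_{y_n}(u_n)\le L$. In both cases $\bar\mu=\mu(y,u)$ and $\bar\Lambda=\Lambda(y,u)$. The conclusion follows from (\ref{I})--(\ref{dy}).
\end{proof}

\section{Asymptotic estimates}

In this section $w\neq0$ is an arbitrary critical point of $J_\infty$ in $H:=H^1(\R^N)$. It may change sign and be degenerate. We have $J_\infty''(w)[\phi,\phi]=\|\phi\|^2-T(\phi)$, where
\[
T(\phi):=\int W_w\phi^2+2\int(K\ast(w\phi))w\phi.
\]
By (\ref{hls}), $T(\phi_n)\to0$ whenever $\phi_n\rightharpoonup0$ in $H$. Products of polynomials and radial cut-off functions span a dense subspace of $H$. Hence there is a finite dimensional $O(N)$-invariant space $E\subset\mathcal C_c^\infty(\R^N)$ such that $|T(\phi)|\le\frac\kappa4\|\phi\|^2$ on $E^\perp$. For all $v$ in some ball around $w$ we then have
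\begin{equation}\label{convex}
J_\infty''(v)[\phi,\phi]\ge\bigl(1-\tfrac\kappa2\bigr)\|\phi\|^2\qquad\text{for all }\phi\in E^\perp.
\end{equation}
Let $P$ be the orthogonal projection onto $E$, and let $\xi_0:=Pw$.

The gradient $\nabla J_\infty(v)=v-(1-\Delta)^{-1}(W_vv)$ is a polynomial in $v$, so it extends holomorphically to the complexification $H_\C$, with $W_v=K\ast v^2$. The implicit function theorem gives a ball $\cB\subset E_\C$ centered at $\xi_0$ and a holomorphic map $\Psi:\cB\to H_\C$, real on $\cB\cap E$, such that
\[
\Psi(\xi_0)=w,\qquad P\Psi(\xi)=\xi,\qquad\nabla J_\infty(\Psi(\xi))\in E_\C.
\]
The function $f:=J_\infty\circ\Psi$ is real analytic on $\cB\cap E$. For $\xi\in\cB\cap E$, $\zeta\in E$ and $z\in E^\perp$ we have
\begin{equation}\label{red}
\nabla f(\xi)=\nabla J_\infty(\Psi(\xi)),\qquad J_\infty''(\Psi(\xi))[D\Psi(\xi)\zeta,z]=0.
\end{equation}
Since $E$ and $J_\infty$ are $O(N)$-invariant, local uniqueness gives
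\begin{equation}\label{equi}
\Psi(\xi\circ g)=\Psi(\xi)\circ g\qquad\text{for }\xi\in\cB\cap E\text{ and }g\in O(N)\text{ near the identity.}
\end{equation}
Each $v=\Psi(\xi)$ solves
\begin{equation}\label{eqv}
-\Delta v+v=W_vv+h,\qquad h\in(1-\Delta)E_\C,
\end{equation}
and all these functions $h$ are supported in a fixed ball $B_{r_0}(0)$. We fix $\beta\in(0,1)$ with $\beta>1-\alpha$.

\begin{lemma}\label{upper}
After shrinking $\cB$, there is $C$ such that, for all $\xi\in\cB$ and $v=\Psi(\xi)$,
\begin{equation}\label{West}
|W_v(x)|+(1+|x|)|\nabla W_v(x)|\le C(1+|x|)^{-\alpha}.
\end{equation}
Moreover, if $\phi$ is one of the functions $v$, $\partial_ev$ with $|e|=1$, or $D\Psi(\xi)\zeta$ with $\|\zeta\|\le1$, then
\begin{equation}\label{up}
|\phi(x)|+\|\phi\|_{H^1(B_1(x))}\le Ce^{-|x|+|x|^\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Shrinking $\cB$, we may assume that $\Psi(\cB)$ is relatively compact in $H_\C$. Then the functions $h$ in (\ref{eqv}) are uniformly bounded. Kato's inequality gives $-\Delta|v|+|v|\le|W_v||v|+|h|$. As in (\ref{moser}) and (\ref{Wbound}), it follows that $v$ and $W_v$ are bounded and tend to zero at infinity, uniformly in $\xi$. The maximum principle and interior $W^{2,s}$ estimates yield $|v|+|\nabla v|\le Ce^{-|x|/2}$. To get (\ref{West}), split $K$ with a smooth cut-off at distance $|x|/2$ from its singularity, and let the derivative fall on $v^2$ in the singular part.

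Let $\varphi(r):=r-r^\beta$, where $r=|x|$. For large $r$ we have $0<\varphi'<1$ and $\varphi''>0$, whence
\[
(-\Delta+1-|W_v|)e^{-\varphi}\ge(1-\varphi'^2-|W_v|)e^{-\varphi}\ge(\beta r^{\beta-1}-Cr^{-\alpha})e^{-\varphi}\ge0.
\]
Thus $|v|\le Ce^{-\varphi}$, and interior $W^{2,s}$ estimates give (\ref{up}) for $v$ and $\partial_ev$. The maps $\xi\mapsto\Psi(\xi)(x)$ are holomorphic, being uniform limits of averages over small balls. Cauchy's estimates on a smaller ball $\cB$ give (\ref{up}) for $D\Psi(\xi)\zeta$.
\end{proof}

Since $W_w$ is bounded, the unique continuation principle \cite{jk} shows that $w$ does not vanish identically on any ball.

\begin{lemma}\label{sphere}
There are $r_1,C>0$ such that, for all real $\xi$ near $\xi_0$, the function $v=\Psi(\xi)$ satisfies
\[
\max_{|x|=r}\bigl(|v(x)|+|\nabla v(x)|\bigr)\ge e^{-r-Cr^\beta}\qquad\text{for all }r\ge r_1.
\]
\end{lemma}

\begin{proof}
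Choose $r_1>\max\{r_0,1\}$ such that $w\not\equiv0$ on the sphere $|x|=r_1$. For $\xi$ near $\xi_0$, the $L^2$ norm of $v$ on this sphere is bounded below. For $\tau\geq1$ let
\[
\varphi(r):=r+\tau r^\beta,\qquad Z(r):=e^{\varphi(r)}r^{\frac{N-1}2}v(r\,\cdot)\in L^2(\mathbb S^{N-1}).
\]
In this proof, $(\cdot,\cdot)$ and $|\cdot|$ applied to $Z$ refer to $L^2(\mathbb S^{N-1})$. For $r>r_0$ the function $v$ is of class $\mathcal C^2$, and (\ref{eqv}) becomes
\[
Z''-2\varphi'Z'+aZ-r^{-2}\mathcal LZ=0,
\]
where $\mathcal L:=-\Delta_{\mathbb S^{N-1}}+\frac{(N-1)(N-3)}4\ge0$ and $a:=\varphi'^2-\varphi''-1+W_v$. The function
\[
\mathcal E(r):=r^2|Z'|^2+r^2(aZ,Z)-(\mathcal LZ,Z)
\]
satisfies $\mathcal E'=(2r+4r^2\varphi')|Z'|^2+(\partial_r(r^2a)Z,Z)$. Now
\[
r^2a=2\tau\beta r^{1+\beta}+\tau^2\beta^2r^{2\beta}+\tau\beta(1-\beta)r^\beta+r^2W_v.
\]
By (\ref{West}), $\partial_r(r^2a)\ge2\tau\beta r^\beta-Cr^{1-\alpha}$, which is nonnegative for all $r\ge1$ if $\tau$ is large. Also $\mathcal E(r_1)\ge e^{2\varphi(r_1)}(c\tau^2-C)\ge1$ if $\tau$ is large. We fix such a $\tau$, independent of $\xi$. Then
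\[
1\le\mathcal E(r)\le Cr^2\bigl(|Z'|^2+|Z|^2\bigr)\qquad\text{for all }r\ge r_1,
\]
and the lemma follows.
\end{proof}

The next lemma replaces the maximum over a sphere by an arbitrary small ball.

\begin{lemma}\label{lower}
Given $\eps,\delta>0$, there is $c>0$ such that, for all real $\xi$ close enough to $\xi_0$, the function $v=\Psi(\xi)$ satisfies
\[
\int_{B_\delta(x)}v^2\ge c\,e^{-2(1+\eps)|x|}\qquad\text{for all }x\in\R^N.
\]
\end{lemma}

\begin{proof}
For $x$ in a bounded set this follows from unique continuation for $w$ and the continuity of $\Psi$. So let $r:=|x|$ be large. By Lemma \ref{sphere} and the interior gradient estimate, there is $x'$ with
\[
\bigl||x'|-r\bigr|\le\delta/4,\qquad|v(x')|\ge e^{-r-Cr^\beta}.
\]
Let $e^{tX}$ be the rotation by the angle $t$ in a plane through $0$, $x$ and $x'$, and put $g(t):=v(e^{tX}x')$. By (\ref{equi}),
\begin{equation}\label{rot}
g(t+s)=\Psi(\xi\circ e^{sX})(e^{tX}x')\qquad\text{for }t\in\R\text{ and small }s\in\R.
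\end{equation}
Because $E$ is finite dimensional and invariant, $\xi\circ e^{sX}=e^{s\mathcal A}\xi$ for a linear operator $\mathcal A$ on $E$, whose norm is bounded independently of the plane. Hence there is $s_0>0$, independent of the plane and of $\xi$ near $\xi_0$, such that $e^{s\mathcal A}\xi\in\cB$ for all complex $s$ with $|s|<s_0$. By (\ref{rot}) and Lemma \ref{upper}, $g$ extends holomorphically to the strip $|\mathrm{Im}\,t|<s_0$, where
\[
|g|\le\Gamma:=Ce^{-r+r^\beta},\qquad\text{while}\qquad\log\frac{\Gamma}{|g(0)|}\le Cr^\beta.
\]

Choose $t_0\in[-\pi,\pi]$ such that $e^{t_0X}x'$ is a positive multiple of $x$. Let $\ell:=\delta/8r$ and $\mathcal I:=[t_0-\ell,t_0+\ell]$. Then $e^{tX}x'\in B_{\delta/2}(x)$ for $t\in\mathcal I$. Let $\omega$ be the harmonic measure of $\mathcal I$ in the strip slit along $\mathcal I$, extended by $1$ on $\mathcal I$. The two constants theorem \cite[Theorem 4.3.7]{rans} states that
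\begin{equation}\label{two}
\log\frac\Gamma{|g(0)|}\ge\omega(0)\,\log\frac{\Gamma}{\max_{\mathcal I}|g|}.
\end{equation}
We claim that $\omega(0)\ge c/\log r$. The Green function $\mathcal G$ of $\C\smallsetminus\mathcal I$ with pole at infinity equals $\log(2|t-t_0|/\ell)+o(1)$ as $\ell\to0$, uniformly for $|t-t_0|\ge s_0/2$. By the maximum principle,
\[
\omega\ge1-\frac{\mathcal G}{\min_{|t-t_0|=s_0}\mathcal G}\qquad\text{in the disc }|t-t_0|<s_0.
\]
So $\omega\ge c/\log r$ for $|t-t_0|\le s_0/2$. Harnack's inequality along the real axis gives the claim.

From (\ref{two}) we conclude that
\[
\sup_{B_{\delta/2}(x)}|v|\ge\Gamma e^{-Cr^\beta\log r}\ge e^{-(1+\eps)r}
\]
for large $r$. The interior estimate $\sup_{B_{\delta/2}(x)}v^2\le C\int_{B_\delta(x)}v^2$ finishes the proof.
\end{proof}

\section{The energy of distant solutions}

From now on, \emph{case} $(+)$ refers to the hypotheses of Theorem \ref{thm1} and \emph{case} $(-)$ to those of Theorem \ref{thm2}. The symbol $\pm$ in front of an energy difference is the sign of the case. In this section we assume that $\Omega\ne\R^N$ or $V\not\equiv0$.

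\begin{proposition}\label{shift}
Let $u_n$ solve \emph{(\ref{trap})} with $\mu=\mu_n\to0$ and $y=y_n$, where $|y_n|\to\infty$. Assume that $|u_n(x+y_n)|\le Ce^{-\gamma|x|}$ for some $C,\gamma>0$, and that $u_n(\cdot+y_n)\to w$ in $H^1(\R^N)$, where $w$ is a critical point of $J_\infty$ with $m_0(w)\ne0$. Then there are $c>0$ and numbers $G_n>0$ such that, for large $n$,
\[
\pm\bigl(J_V(u_n)-J_\infty(w)\bigr)\ge cG_n\qquad\text{and}\qquad\mu_n^2=o(G_n).
\]
\end{proposition}

\begin{proof}
Let $E$, $\Psi$ and $f$ be associated with $w$ as in Section 3. Since $f$ is real analytic, the \L ojasiewicz inequality \cite{loj} provides $\theta>0$ such that
\begin{equation}\label{loj}
|f(\xi)-f(\xi_0)|\le C\|\nabla f(\xi)\|^{1+\theta}\qquad\text{for real }\xi\text{ near }\xi_0.
\end{equation}
We fix $\eps\in(0,\frac1{12})$ with $(1-6\eps)(1+\theta)>1$.

We take $n$ large and drop it from the notation, writing $u:=u_n(\cdot+y_n)$, $\tilde V:=V(\cdot+y_n)$, $y:=y_n$, $R:=|y_n|$ and $\mu:=\mu_n$. Put
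\[
\xi:=Pu,\qquad v:=\Psi(\xi),\qquad z:=u-v\in E^\perp,\qquad G:=\|z\|^2+\int|\tilde V|v^2.
\]
Then $\xi\to\xi_0$, $v\to w$ in $H^1$, and $G\to0$. Constants below do not depend on $n$.

\emph{Step 1: a lower bound for $G$.} There is a ball $B_\delta(a)$ which either lies in the obstacle or on which $|V|$ is bounded away from zero. In the first situation, $v=-z$ on $B_\delta(a-y)$. In both, Lemma \ref{lower} gives
\[
G\ge c\int_{B_\delta(a-y)}v^2\ge ce^{-2(1+\eps)R}.
\]
Consequently,
\begin{equation}\label{G1}
e^{-2(1-\eps)R}\le CG^{1-2\eps},\qquad R^4e^{-2(1-\eps)R}\le CG^{1-3\eps}.
\end{equation}
Next, by Lemma \ref{lower} with $\delta=1$, $(V_1)$ and (\ref{up}),
\begin{align*}
\int|\tilde V|e^{-2(1+\eps)|x|}&\le C\int\!\!\int_{B_1(x)}|\tilde V(x)|v^2(x')\,dx'dx\le C\int\bigl(|\tilde V|+e^{-2|x+y|}\bigr)v^2\\
&\le C\bigl(G+e^{-2(1-\eps)R}\bigr)\le CG^{1-2\eps}.
\end{align*}
Since $2(1-\eps)=(1-4\eps)\cdot2(1+\eps)+4\eps(1+2\eps)$ and $V$ is bounded, H\"older's inequality yields
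\begin{equation}\label{G2}
\int|\tilde V|e^{-2(1-\eps)|x|}\le CG^{(1-2\eps)(1-4\eps)}\le CG^{1-6\eps}.
\end{equation}

\emph{Step 2: testing the equation.} Let $\phi$ be either $D\Psi(\xi)\zeta$ with $\zeta\in E$, $\|\zeta\|\le1$, or $\partial_ev$ with $|e|=1$. Let $\chi$ be a translate of a fixed cut-off function, equal to $1$ on $B_{R_0}(-y)$ and supported in $B:=B_{2R_0}(-y)$. Then $(1-\chi)\phi$ is an admissible test function for the equation of $u$, so
\[
J_\infty'(u)\phi+\mu\int|x|^2u\phi=J_\infty'(u)(\chi\phi)+\mu\int|x|^2u\chi\phi-\int\tilde Vu(1-\chi)\phi.
\]
As $W_u$ is bounded and $u=v+z$, (\ref{up}) shows that the first two terms on the right are bounded by
\[
CR^2\|u\|_{H^1(B)}\|\phi\|_{H^1(B)}\le C\bigl(\|z\|^2+R^4e^{-2(1-\eps)R}\bigr).
\]
The third is bounded by $\int|\tilde V|(u^2+\phi^2)$, and $\int|\tilde V|u^2\le CG$. We use (\ref{G1}) and (\ref{G2}), and expand $J_\infty'(u)\phi$ around $v$, with an error $O(\|z\|^2)$. The result is
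\begin{equation}\label{test}
\Bigl|J_\infty'(v)\phi+J_\infty''(v)[\phi,z]+\mu\int|x|^2u\phi\Bigr|\le CG^{1-6\eps}.
\end{equation}

\emph{Step 3: the size of $\mu$ and of $\nabla f(\xi)$.} For $\phi=D\Psi(\xi)\zeta$, (\ref{red}) and (\ref{test}) give
\[
\|\nabla f(\xi)\|\le C(\mu+G^{1-6\eps}).
\]
Now take $\phi=\partial_ev$, where $e\cdot m_0(w)\ne0$. Since $J_\infty$ is translation invariant,
\[
J_\infty'(v)\partial_ev=0,\qquad J_\infty''(v)[\partial_ev,z]=\bigl\langle\partial_e\bigl(\nabla J_\infty(v)\bigr),z\bigr\rangle.
\]
The function $\nabla J_\infty(v)=\nabla f(\xi)$ belongs to the finite dimensional space $E\subset\mathcal C_c^\infty(\R^N)$, so the last expression is $O(\|\nabla f(\xi)\|\,\|z\|)$. Moreover,
\[
\int|x|^2u\,\partial_ev\to\int|x|^2w\,\partial_ew=-e\cdot m_0(w)\neq0.
\]
Hence $\mu\le C(G^{1-6\eps}+\|\nabla f(\xi)\|\,\|z\|)$. As $\|z\|\to0$, we conclude that
\[
\mu+\|\nabla f(\xi)\|\le CG^{1-6\eps}.
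\]
By (\ref{loj}) and the choice of $\eps$,
\begin{equation}\label{small}
J_\infty(v)-J_\infty(w)=o(G),\qquad\mu^2=o(G).
\end{equation}

\emph{Step 4: the sign.} Let $\tilde J(\phi):=J_\infty(\phi)+\frac12\int\tilde V\phi^2$, so that $\tilde J(u)=J_V(u_n)$. Inequality (\ref{convex}) holds on the segment from $v$ to $u$, and $J_\infty'(v)z=0$. In case $(+)$ it follows that
\[
\tilde J(u)\ge J_\infty(v)+\frac14\|z\|^2+\frac12\int\tilde Vu^2\ge J_\infty(v)+cG.
\]
In case $(-)$ we have $\tilde J''[z,z]\ge\frac\kappa2\|z\|^2$ on that segment. As there is no obstacle, $\tilde J'(u)z=-\mu\int|x|^2uz$. Therefore
\[
\tilde J(u)\le\tilde J(v)+\tilde J'(u)z-\frac\kappa4\|z\|^2\le J_\infty(v)-cG+C\mu\|z\|,
\]
and $\mu\|z\|=o(G)$. In both cases, (\ref{small}) completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The words \emph{symmetric}, \emph{even}, \emph{odd} and \emph{equivariant} refer to the involution $(y,u)\mapsto(y,-u)$, and all maps are continuous. Let $k\ge1$.

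We denote by $\cF_k^-(R)$ the family of compact symmetric sets $A\subset\cX_R$ on which every odd map $F:A\to\R^k$ has a zero.

We denote by $\cF_k^+(R)$ the family of compact symmetric sets $A\subset\cX_R$ with the following stronger property: if $F:A\to\R^k$ is odd, and $Y:A\to\R^N$ is even and satisfies $Y(y,u)=y$ when $|y|=R$, then $F$ and $Y$ have a common zero.

Each family is preserved by every equivariant map $\cX_R\to\cX_R$ which leaves the component $y$ unchanged when $|y|=R$. Let $\cP$ be the set of pairs $(y,u)$ such that $u\ge0$ or $u\le0$, and define
\[
b_k^\pm(R):=\inf_{A\in\cF_k^\pm(R)}\ \sup_{A\smallsetminus\cP}I.
\]

\begin{proposition}\label{minimax}
Given $c_*>0$, there are $k\in\mathbb N$ and $c,L_0>0$ such that the following statements hold for every $L\ge L_0$.
\begin{enumerate}
\item[(i)] $c_*\le b_k^\pm(R)\le c-1$ for all $R\ge1$.
\item[(ii)] $b_k^+(R)$ is nondecreasing in $R$, and $b_k^-(R)$ is nonincreasing in $R$.
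\item[(iii)] For each $R\geq1$ and each sign, there is an $R$-stationary point $(y,u)$ such that $I(y,u)=b_k^\pm(R)$ and $u$ changes sign.
\end{enumerate}
\end{proposition}

The proof rests on three lemmas.

\begin{lemma}\label{genus}
Given $c_*>0$, there are $k\in\mathbb N$ and an odd map $F:\cH\smallsetminus\{0\}\to\R^k$ such that $F(u)\ne0$ whenever $\|\hat u\|_V^2\le c_*$ or $u$ does not change sign.
\end{lemma}

\begin{proof}
Divide $\R^N$ into cubes $Q_1,Q_2,\dots$ of side $h$. Let $\ell_j(u)$ be the mean value of $u$ over $Q_j$, and let $u_h$ be the function which equals $\ell_j(u)$ on $Q_j$. Suppose that $\D(u)=1$ and $\|u\|_V^2\le c_*$. By (\ref{hls}), $|u|_q$ is bounded below. The Poincar\'e and Sobolev inequalities and interpolation show that $|u-u_h|_q\to0$ as $h\to0$, uniformly in $u$. So we may fix $h$ such that $|u_h|_q$ is bounded below. We have
\[
|u_h|_q^q\le|u|_2^2\,\sup_j|\ell_j(u)|^{q-2},\qquad\sum_j\ell_j(u)^2\le h^{-N}|u|_2^2.
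\]
Hence there are $\delta>0$ and $n\in\mathbb N$, independent of $u$, such that the number of indices $j$ with $|\ell_j(u)|>\delta$ lies between $1$ and $n$.

Let $\tau(s):=\mathrm{sign}(s)(|s|-\delta)^+$. For any $u\in\cH\smallsetminus\{0\}$ define
\[
F_1(u):=\sum_j\tau(\ell_j(\hat u))\,(1,j,\dots,j^{n-1})\in\R^n,\qquad F_2(u):=\int ue^{-|x|}.
\]
The sum is locally finite, so $F_1$ is continuous. Any $n$ of the vectors $(1,j,\dots,j^{n-1})$ are linearly independent, so $F_1(u)\neq0$ if $\|\hat u\|_V^2\le c_*$. Take $F:=(F_1,F_2)$.
\end{proof}

\begin{lemma}\label{family}
Given $k$, there are $c,L_0>0$ such that, for all $R\ge1$ and $L\ge L_0$, some $A\in\cF_k^+(R)$ satisfies $\max_AI\le c-1$.
\end{lemma}

\begin{proof}
Let $0\ne\psi\in\mathcal C_c^\infty(B_1(0))$, and let $\chi$ be a smooth function which vanishes on $B_{R_0}(0)$ and equals $1$ outside $B_{2R_0}(0)$. Choose $2k+2$ points $a_i,a_i'$, $0\le i\le k$, at mutual distances greater than $4R_0+2$. For $y\in\R^N$ and $s=(s_0,\dots,s_k)\in\mathbb S^k$ put
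\[
U(y,s):=\chi\sum_{i=0}^ks_i\bigl(\psi(\cdot-y-a_i)+\psi(\cdot-y-a_i')\bigr).
\]
The factor $\chi$ affects at most one of the $2k+2$ bumps. Hence $\D(U(y,s))$ is bounded below, while $\|U(y,s)\|_V$ and $\sigma_y(U(y,s))$ are bounded above, uniformly in $(y,s)$. So, if $L$ is large, $\mu(y,U(y,s))=0$ and $I(y,U(y,s))\le c-1$ for all $(y,s)$, with $c$ independent of $L$.

Let $A:=\{(y,U(y,s)):|y|\le R,\ s\in\mathbb S^k\}$, and let $(Y,F)$ be as in the definition of $\cF_k^+(R)$. As a function of $(y,s)$, the pair $(Y,F)$ is a section of a vector bundle of rank $N+k$ over the compact $(N+k)$-manifold $\overline{B_R(0)}\times\R\mathrm P^k$. The linear homotopy from this section to $(y,s)\mapsto(y,s_1,\dots,s_k)$ has no zeros on the boundary. The latter section has exactly one zero, which is transverse. By the homotopy invariance of the number of zeros modulo $2$, $(Y,F)$ has a zero.
\end{proof}

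\begin{lemma}\label{retract}
Fix $R$, $L$ and $c$. Let $\cK^+\subset\cH$ be compact in $H^1(\R^N)$ and consist of functions which are positive in $\Omega$ and satisfy $\D=1$. Let $d^\pm(u)$ be the distance in $H^1(\R^N)$ from $\hat u$ to $\pm\cK^+$, and let $d:=\min\{d^+,d^-\}$. Then there are $\rho>0$ and an equivariant map $\Theta:\cX_R\to\cX_R$ which leaves $y$ unchanged, fixes the points of $\cP$, maps $\{d\le\rho\}$ into $\cP$, and satisfies $I\circ\Theta\le I$ on $\{I\le c\}$.
\end{lemma}

\begin{proof}
If $\cK^+=\emptyset$, then $d=\infty$ and we take the identity. Otherwise, let $\D(u)=1$, $d^+(u)\le2\rho$ and $u_t:=u^+-tu^-$ for $t\in[0,1]$. If $\rho$ is small, then $\D(u_t)\ge\D(u^+)\ge\frac12$ and $d^-(u)>2\rho$. Assume also that $I(y,u)\le c$. Then $\Lambda(y,u_t)$ is bounded and $W_{\hat u_t}\le\sqrt2\,W_u$. So (\ref{du}) gives
\[
\frac d{dt}I(y,u_t)\ge\frac{2t}{\D(u_t)^{1/2}}\Bigl(\|u^-\|_V^2-C\,\bigl|W_u1_{\{u<0\}}\bigr|_{2N/\alpha}\|u^-\|^2\Bigr).
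\]
If $u_n\to u_0\in\cK^+$ in $H^1$ and almost everywhere, then $W_{u_n}\to W_{u_0}$ in $L^{2N/\alpha}$ and $1_{\{u_n<0\}}\to0$ almost everywhere. By the compactness of $\cK^+$, it follows that $|W_u1_{\{u<0\}}|_{2N/\alpha}\to0$ uniformly as $\rho\to0$. Thus, for small $\rho$, $I(y,u_t)$ is nondecreasing in $t$.

With $t(u):=(d(u)/\rho-1)^+$, define
\[
\Theta(y,u):=\begin{cases}(y,\,u^+-t(u)u^-)&\text{if }d^+(u)\le2\rho,\\(y,\,t(u)u^+-u^-)&\text{if }d^-(u)\le2\rho,\\(y,u)&\text{otherwise.}\end{cases}
\]
This map has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minimax}]
Take $k$ from Lemma \ref{genus}, and then $c$ and $L_0$ from Lemma \ref{family}. We may assume that $L_0\ge2\sqrt c$, so that $\mu\le1$ on $\{I\le c\}$ by (\ref{bounds}). Since $\cF_k^+(R)\subset\cF_k^-(R)$ and $I(y,u)\ge\|\hat u\|_V^2$, these two lemmas give (i).

Let $R'<R$. Clearly $\cF_k^-(R')\subset\cF_k^-(R)$. If $A\in\cF_k^+(R)$, then $A\cap\cX_{R'}\in\cF_k^+(R')$. Indeed, given a pair $(Y,F)$ on $A\cap\cX_{R'}$, extend $Y$ by $Y(y,u):=y$ for $|y|\ge R'$, and extend $F$ to an odd map on $A$ by Tietze's theorem. A common zero must have $|y|<R'$. This proves (ii).

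To prove (iii), put $b:=b_k^\pm(R)$, and let $\cK$ be the set of those $u$ for which some $(y,u)$ is $R$-stationary with $I(y,u)=b$. By Lemma \ref{ps}, $\cK$ is compact in $H^1(\R^N)$. Suppose that no element of $\cK$ changes sign. By the strong maximum principle, $\cK=\cK^+\cup(-\cK^+)$ with $\cK^+$ as in Lemma \ref{retract}. Let $d$, $\rho$ and $\Theta$ be given by that lemma. By Lemma \ref{ps} there is $\delta>0$ such that
\begin{equation}\label{slope}
\Xi\ge\delta\qquad\text{on }\{|I-b|\le\delta,\ d\ge\rho/2\}\cap\cX_R.
\end{equation}
Let $\vartheta:\R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,c-\frac12]$ and to $0$ on $[c,\infty)$. Consider the flow $\eta_t$ of the locally Lipschitz system
\[
\dot y=-\vartheta(I)\,(R^2-|y|^2)\,\partial_yI(y,u),\qquad\dot u=-\vartheta(I)\,\bigl(u-\cT(y,u)\bigr).
\]
It is equivariant, keeps $y$ in $\overline{B_R(0)}$, and does not move $y$ when $|y|=R$. As $I$ is homogeneous of degree zero, $\|u\|_\cH$ is constant along orbits. By (\ref{bounds}) the velocity is bounded along each orbit, so the flow is global on $\cX_R$. Also by (\ref{bounds}), $\|\frac d{dt}\hat u\|\le C_1$ for a constant $C_1$. Furthermore, $\frac d{dt}I=-\vartheta(I)\,\Xi$.

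By (\ref{cone}), if $u\ge0$ then $u+\lambda\dot u\ge0$ for all $\lambda\in[0,1]$. This is the tangency condition for the invariance of a closed convex set under a locally Lipschitz flow \cite[Section 4]{deim}. Hence $\cP\cap\cX_R$ is positively invariant.

Let $t_1:=\rho/2C_1$ and $0<\eps<\min\{\delta,\delta t_1/2,1/2\}$. Choose $A\in\cF_k^\pm(R)$ with $I\le b+\eps$ on $A\smallsetminus\cP$. Suppose that an orbit starting in $A\smallsetminus\cP$ has $I\ge b-\eps$ and $d>\rho$ at time $t_1$. Then $|I-b|\le\eps$ and $d\ge\rho/2$ on all of $[0,t_1]$. By (\ref{slope}), $I$ has dropped by at least $\delta t_1>2\eps$, which is impossible. So every point of $\eta_{t_1}(A)$ lies in $\cP$, in $\{d\le\rho\}$ or in $\{I<b-\eps\}$. The set $A':=\Theta(\eta_{t_1}(A))$ belongs to $\cF_k^\pm(R)$, and $I\le b-\eps$ on $A'\smallsetminus\cP$. This contradicts the definition of $b$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
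Let $c_*>0$. It suffices to find a sign changing solution to (\ref{prob}) whose energy is at least $c_*^2/4$. Take $k$, $c$ and $L_0$ from Proposition \ref{minimax}, set $M^2:=c(3c+2\sqrt c)/\kappa$, and fix
\[
L>\max\{L_0,\,D(M)/S\}.
\]
Let $b_n:=b_k^+(n)$ in case $(+)$, and $b_n:=b_k^-(n)$ in case $(-)$. For each $n\in\mathbb N$ there is an $n$-stationary point $(y_n,u_n)$ at the level $b_n$ such that $u_n$ changes sign. Let $\mu_n$ and $\Lambda_n$ be the values of $\mu$ and $\Lambda$ at this point. Then $U_n:=\sqrt{\Lambda_n}\,u_n$ solves (\ref{trap}) with $(\mu,y)=(\mu_n,y_n)$. By (\ref{bounds}), $\|U_n\|\le M$ and $\sigma_{y_n}(U_n)$ is bounded. Moreover,
\[
J_V(U_n)=\tfrac12\Lambda_n\|u_n\|_V^2-\tfrac14\Lambda_n^2=\tfrac14\|u_n\|_V^4-\tfrac14\mu_n^2\sigma_{y_n}(u_n)^2.
\]
Together with (\ref{I}) this gives
\begin{equation}\label{level}
\bigl|\tfrac14b_n^2-J_V(U_n)\bigr|\le C\mu_n^2.
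\end{equation}
If $\mu_n=0$ for some $n$, then $U_n$ solves (\ref{prob}) and $J_V(U_n)=b_n^2/4\ge c_*^2/4$, as desired.

Assume, then, that $\mu_n>0$ for all $n$. This means that $\sigma_{y_n}(u_n)>L$, so
\[
\sigma_{y_n}(U_n)>SL>D(M).
\]
By Proposition \ref{nosplit}, $m_{y_n}(U_n)\ne0$. If $\Omega=\R^N$ and $V=0$, this already contradicts Lemma \ref{force}, so we may exclude that case. By (\ref{dy}), $\partial_yI(y_n,u_n)\ne0$, and therefore $|y_n|=n$.

Since $\sigma_{y_n}(U_n)$ is bounded, the points which Lemma \ref{decay} assigns to $U_n$ stay at a bounded distance from $y_n$. Hence $|U_n(x+y_n)|\le Ce^{-\gamma|x|}$. Along a subsequence, $\mu_n\to\bar\mu$, and $U_n(\cdot+y_n)\to w$ weakly in $H^1$ and strongly in $L^2\cap L^q$. The limit solves
\[
-\Delta w+(1+\bar\mu|x|^2)w=W_ww\quad\text{in }\R^N,
\]
and satisfies $\|w\|\le M$ and $\sigma_0(w)\ge SL>D(M)$. Proposition \ref{nosplit} gives $m_0(w)\ne0$, and Lemma \ref{force} then gives $\bar\mu=0$. Finally,
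\[
\|U_n\|^2=\D(U_n)-\int VU_n^2-\mu_n\sigma_{y_n}(U_n)\to\D(w)=\|w\|^2,
\]
so the convergence is strong in $H^1$, and $J_V(U_n)\to J_\infty(w)$.

Proposition \ref{shift} now applies. By (\ref{level}), along the subsequence we have $\frac14b_n^2\to J_\infty(w)$ and, for large $n$,
\[
\pm\bigl(\tfrac14b_n^2-J_\infty(w)\bigr)>0.
\]
In case $(+)$, the nondecreasing sequence $(b_n)$ would exceed its limit. In case $(-)$, the nonincreasing sequence $(b_n)$ would lie below its limit. Both are impossible, so $\mu_n=0$ for some $n$.
\end{proof}

\end{document}
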